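\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ess}{{\rm ess}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
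\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}

\begin{document}

\title[Differences of spectral projections]{The essential spectrum of a difference of spectral projections without differentiability assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(\lambda)$ be the difference of the spectral projections of two self-adjoint operators $H$, $H_0$ on $(-\infty,\lambda)$. Pushnitski computed its essential spectrum when two sandwiched spectral measures are differentiable in norm at $\lambda$. We replace this hypothesis by the condition $\norm{X(\eps)^2}\to0$, where $X(\eps)$ is $\eps$ times the difference of the resolvents at $\lambda+i\eps$. The essential spectrum is then always a symmetric interval. Its endpoint is $\limsup\norm{X(\eps)}$ for all semi-definite and all finite rank perturbations, and in general under a summability condition which we show to be optimal. We also describe the essential spectrum at points where the spectral measures are merely Lipschitz, and compute it at thresholds.
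\end{abstract}

\maketitle

\section{Introduction}\label{sec.1}

Consider two self-adjoint operators $H_0$, $H$ with spectral measures $E_0$, $E$, such that $V=H-H_0$ is compact or relatively compact. Continuous functions of $H_0$ and $H$ then differ by compact operators, but spectral projections need not. In an example of M.~G.~Krein with $V$ of rank one, the operator
$$
D(\lambda)=E(-\infty,\lambda)-E_0(-\infty,\lambda)
$$
has the spectrum $[-1,1]$; see \cite{Krein,KM}.

A.~Pushnitski \cite{P08} discovered that the spectrum of $D(\lambda)$ is governed by the scattering matrix $S(\lambda)$. The result closest to this paper is \cite[Theorem~2.1]{P10}. It states that if $V=G^*JG$ and both functions $GE_0(-\infty,\mu)G^*$, $GE(-\infty,\mu)G^*$ are differentiable in norm at $\mu=\lambda$, then
\begin{equation}
\sigma_\ess(D(\lambda))=[-\alpha(\lambda),\alpha(\lambda)].
\label{1.1}
\end{equation}
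The number $\alpha(\lambda)$ is expressed through the two derivatives; in smooth and in trace class scattering theory it equals $\frac12\norm{S(\lambda)-I}$ almost everywhere. Later work gives finer information under stronger regularity assumptions \cite{PY10,PY14,P11,P15}, norm estimates under Kato smoothness \cite{FP}, and a comparison with Hankel operators when $V$ has rank one \cite{U}. As far as we know, \cite{P10} has remained the most general computation of the essential spectrum at a given energy.

Our purpose is to remove the differentiability assumption. Let $R_0$, $R$ be the resolvents of $H_0$, $H$, and set
\begin{equation}
X(\eps)=\eps\bigl(R(\lambda+i\eps)-R_0(\lambda+i\eps)\bigr),
\qquad
\alpha(\lambda)=\limsup_{\eps\to+0}\norm{X(\eps)}.
\label{1.2}
\end{equation}
Under the hypothesis of \cite{P10} this is the same $\alpha(\lambda)$ as before, and $\norm{X(\eps)^2}\to0$. It turns out that the last property is what matters. It involves no factorisation of $V$ and no boundary values of operator functions. We prove the following.
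\begin{enumerate}[\rm (i)]
\item
If $\norm{X(\eps)^2}\to0$, then $\sigma_\ess(D(\lambda))=[-a,a]$ with $a\geq\alpha(\lambda)$. Under a mild summability condition, $a=\alpha(\lambda)$ (Theorem~\ref{th.main}).
\item
If $V$ is semi-definite up to finite rank, then $\norm{X(\eps)^2}\to0$ implies \eqref{1.1} with no further assumption. For $V$ of arbitrary sign, one of the two derivatives in \cite{P10} can be replaced by a Lipschitz bound (Theorem~\ref{th.fact}).
\item
If both derivatives are replaced by Lipschitz bounds, the essential spectrum need not be an interval. We describe it exactly, in terms of scaling limits of the pair $H_0$, $H$ (Theorem~\ref{th.tan}). The same theorem leads to an explicit formula at thresholds (Theorem~\ref{th.thr}).
\item
One would like $\norm{X(\eps)^2}\to0$ to imply \eqref{1.1} for every $V$. This is false, and the summability condition in (i) is optimal (Theorem~\ref{th.sharp}).
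\end{enumerate}

Describing an essential spectrum by limit operators is a well established method; see \cite{RRS,LS}. Here translations are replaced by dilations of the energy. Such dilations were used in the smooth framework in \cite{P11}, and the role of the Carleman operator is known from \cite{P08,P10}. The main difficulty for us is that $D(\lambda)$ couples distant energy scales. We deal with it by a connectedness argument and by an estimate for triangular matrices (Lemma~\ref{lm.tri}).

\section{Main results}\label{sec.2}

\subsection{Assumptions and notation}
The operators $H_0$, $H$ act in a separable infinite dimensional Hilbert space $\calH$. We always assume that
\begin{equation}
\text{$\varphi(H)-\varphi(H_0)$ is compact for all $\varphi\in C(\R)$ with finite limits at $\pm\infty$.}
\label{2.1}
\end{equation}
We write $s_1(A)\geq s_2(A)\geq\dots$ for the singular values of $A$, and $\R_+=(0,\infty)$, $\R_-=(-\infty,0)$.

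Fix $\lambda\in\R$. For $0<\eps'<\eps$, let $\rho_n(\eps',\eps)$ be the larger of the $n$th singular values of the two operators
$$
E(\abs{x-\lambda}\leq\eps')\,E_0(\abs{x-\lambda}\geq\eps),
\qquad
E_0(\abs{x-\lambda}\leq\eps')\,E(\abs{x-\lambda}\geq\eps).
$$
These numbers measure the coupling between the scales $\eps'$ and $\eps$. Three conditions will be used:
\begin{gather}
\lim_{\eps\to+0}\norm{X(\eps)^2}=0;
\tag{F}\label{F}
\\
\sum_{n=1}^\infty\ \sup_{0<\eps\leq\eps_0}\rho_n\bigl(e^{-2^n}\eps,\eps\bigr)<\infty
\quad\text{for some $\eps_0>0$;}
\tag{L}\label{L}
\\
\rho_1(\eps',\eps)\to0\quad\text{as $\eps\to0$ and $\eps'/\eps\to0$.}
\tag{N}\label{N}
\end{gather}
In \eqref{L}, both the number of the singular value and the separation of the scales grow with $n$. So \eqref{L} can be ensured either by a trace class estimate or by a very slow decay of the norm $\rho_1$. We shall see that \eqref{F} implies \eqref{N}.

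\subsection{Main result}

\begin{theorem}\label{th.main}
Assume \eqref{2.1} and \eqref{F}. Then
$$
\sigma_\ess(D(\lambda))=[-a,a]\quad\text{for some $a\geq\alpha(\lambda)$.}
$$
If \eqref{L} holds as well, then $a=\alpha(\lambda)$, so that \eqref{1.1} is true.
\end{theorem}

The proof is in Section~\ref{sec.4}.

\begin{remark*}
1. We have $\alpha(\lambda)\leq1$ and $\norm{D(\lambda)}\leq1$. So if $\alpha(\lambda)=1$, then \eqref{F} alone gives \eqref{1.1}.

2. Each of \eqref{F}, \eqref{N} forces $\Ker(H-\lambda)=\Ker(H_0-\lambda)$. If these kernels are different but finite dimensional, one may apply the theorem to $H+E(\{\lambda\})$ and $H_0+E_0(\{\lambda\})$. This pair has the same $D(\lambda)$.
\end{remark*}

\subsection{Factorised perturbations}
The setting of \cite{P10} is as follows. One has $V=G^*JG$, where $G$ acts from $\calH$ to a Hilbert space $\calK$ and
\begin{equation}
\begin{gathered}
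\text{$J=J^*$ is bounded in $\calK$,}\qquad \Dom\abs{H_0}^{1/2}\subset\Dom G,\\
\text{$G(\abs{H_0}+I)^{-1/2}$ is compact.}
\end{gathered}
\label{2.2}
\end{equation}
The operator $H$ is defined through its resolvent, see \cite[Sections~1.9, 1.10]{Y}. For non-real $z$ the operators $T_0(z)=GR_0(z)G^*$ and $T(z)=GR(z)G^*$ are compact, and
\begin{gather}
R(z)-R_0(z)=-(GR(\bar z))^*JGR_0(z)=-(GR_0(\bar z))^*JGR(z),
\label{2.3}
\\
(I+T_0(z)J)^{-1}=I-T(z)J.
\label{2.4}
\end{gather}
By \cite[Lemma~3.4]{P10}, \eqref{2.2} implies \eqref{2.1}. Take any $\nu<\lambda$ and put
$$
F_0(\mu)=GE_0[\nu,\mu)(GE_0[\nu,\mu))^*,\qquad F(\mu)=GE[\nu,\mu)(GE[\nu,\mu))^*.
$$
We call $F$ \emph{Lipschitz at $\lambda$} if $\norm{F(\mu)-F(\lambda)}=O(\abs{\mu-\lambda})$ as $\mu\to\lambda$.

\begin{theorem}\label{th.fact}
Assume \eqref{2.2}. Then \eqref{1.1} holds in each of the following cases:
\begin{enumerate}[\rm (i)]
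\item
\eqref{F} holds, and $J\geq0$ or $J\leq0$ on a subspace of finite codimension;
\item
\eqref{F} holds, and $\sum_n\sup_{0<\eps\leq\eps_0}s_n(X(\eps))<\infty$ for some $\eps_0>0$;
\item
one of the functions $F_0$, $F$ is differentiable in norm at $\lambda$, and the other one is Lipschitz at $\lambda$.
\end{enumerate}
If both derivatives exist, then $\alpha(\lambda)=\pi\norm{F_0'(\lambda)^{1/2}JF'(\lambda)^{1/2}}$. If $F_0$ and $F$ are only Lipschitz at $\lambda$, then \eqref{N} and \eqref{L} still hold.
\end{theorem}

The proof is in Section~\ref{sec.5}. Case (i) covers all perturbations $V\geq0$, $V\leq0$ and all perturbations of finite rank. Case (iii) contains the description of the essential spectrum in \cite[Theorem~2.1]{P10}.

\subsection{Tangent pairs}\label{sec.2.4}
We now drop \eqref{F}. Fix a free ultrafilter $\calU$ on $\N$ and let $\wh\calH$ be the ultrapower of $\calH$. This is the Hilbert space of bounded sequences $\psi_n\in\calH$ modulo those with $\lim_\calU\norm{\psi_n}=0$. A bounded sequence of operators $A_n$ defines an operator $[A_n]$ in $\wh\calH$. The map $(A_n)\mapsto[A_n]$ is a $*$-homomorphism, and $\norm{[A_n]}=\lim_\calU\norm{A_n}$.

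For every sequence $\eps_n\to+0$ there are unique spectral measures $\wh E_0$, $\wh E$ on the circle $\overline\R=\R\cup\{\infty\}$ such that
$$
\int f\,d\wh E_0=\Bigl[f\Bigl(\frac{H_0-\lambda}{\eps_n}\Bigr)\Bigr],
\qquad
\int f\,d\wh E=\Bigl[f\Bigl(\frac{H-\lambda}{\eps_n}\Bigr)\Bigr],
\qquad f\in C(\overline\R).
$$
We call $\wh E_0$, $\wh E$ a \emph{tangent pair} at $\lambda$ and put $\wh D=\wh E(\R_-)-\wh E_0(\R_-)$. Let $\Sigma(\lambda)$ be the closure of the union of $\{0\}$ and of the spectra $\sigma(\wh D)$ over all tangent pairs.

\begin{theorem}\label{th.tan}
Assume \eqref{2.1} and \eqref{N}.
\begin{enumerate}[\rm (i)]
\item
The set $\sigma_\ess(D(\lambda))\cup\{0\}$ contains $\Sigma(\lambda)$, and each of its non-empty subsets that is both open and closed in it meets $\Sigma(\lambda)$.
\item
If \eqref{L} holds as well, then $\sigma_\ess(D(\lambda))\cup\{0\}=\Sigma(\lambda)$.
\end{enumerate}
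\end{theorem}

The proof is in Section~\ref{sec.3}. By Theorem~\ref{th.fact}, part (ii) applies at every point where $F_0$ and $F$ are Lipschitz.

\subsection{Thresholds}
At a threshold the spectral measures typically have power singularities, with different exponents in different channels and different constants on the two sides of $\lambda$. The next theorem treats this situation.

\begin{theorem}\label{th.thr}
Assume \eqref{2.2}. Let $\Lambda=\Lambda^*$ be an operator in $\calK$ with $\norm{\Lambda}<1/2$, and let $\ell>0$ be a measurable function slowly varying at zero. Suppose that the four limits
\begin{align*}
Q_0^\pm&=\pm\lim_{t\to+0}\frac1{t\ell(t)}\,t^{-\Lambda}\bigl(F_0(\lambda\pm t)-F_0(\lambda)\bigr)t^{-\Lambda},
\\
Q^\pm&=\pm\lim_{t\to+0}\frac{\ell(t)}{t}\,t^{\Lambda}J\bigl(F(\lambda\pm t)-F(\lambda)\bigr)Jt^{\Lambda}
\end{align*}
exist in norm. Then the operators
$$
M_0^\pm=Q_0^\pm+\Lambda Q_0^\pm+Q_0^\pm\Lambda,\qquad M^\pm=Q^\pm-\Lambda Q^\pm-Q^\pm\Lambda
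$$
are non-negative, and $\sigma_\ess(D(\lambda))=[-a,a]$, where
\begin{equation}
a=\max_\pm\ \sup_{k\in\R}\,\Bigl\lVert(M^\mp)^{1/2}\frac{\pi}{\cos\pi(\Lambda+ik)}(M_0^\pm)^{1/2}\Bigr\rVert.
\label{2.5}
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec.5}. The differentiable case corresponds to $\Lambda=0$, $\ell=1$, $Q_0^+=Q_0^-$, $Q^+=Q^-$.

\subsection{Sharpness}

\begin{theorem}\label{th.sharp}
Let $\lambda=0$. In each of the following cases there exist trace class operators $H_0$, $H$ with the stated properties.
\begin{enumerate}[\rm (i)]
\item
Let $\omega_1\geq\omega_2\geq\dots>0$, $\sum_n\omega_n=\infty$ and $0<a\leq1$. Then one can have $\norm{X(\eps)}\to0$ and $\rho_n(\eps',\eps)\leq\omega_n$ for all $n$ and all $\eps'<\eps$, while $\sigma_\ess(D(0))=[-a,a]$.
\item
Let $\Gamma=-\Gamma\subset[-1,1]$ be closed and non-empty. Then one can have $\sigma_\ess(D(0))=\Gamma$, with $F_0$, $F$ Lipschitz at $0$ for $G=\abs{V}^{1/2}$.
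\item
One can have \eqref{L} and $D(0)=0$, while $-1\in\Sigma(0)$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec.6}. In (i) we have \eqref{F} and $\alpha(0)=0$, so the summability in \eqref{L} cannot be replaced by any non-summable monotone bound. Part (ii) shows that \eqref{F} cannot be dropped from Theorem~\ref{th.main}, and part (iii) that \eqref{N} cannot be dropped from Theorem~\ref{th.tan}. When \eqref{L} fails, we have no formula for the number $a$ in Theorem~\ref{th.main}.

\subsection{Rank one perturbations}
Let $V=(\cdot,g)g$ and $\Phi(z)=1+(R_0(z)g,g)$. Recall \cite{Krein} that
$$
\Phi(z)=\exp\int_\R\frac{\xi(t)\,dt}{t-z},\qquad 0\leq\xi\leq1,
$$
where $\xi$ is the spectral shift function.

\begin{corollary}\label{cr}
Suppose that the limits $\xi_\pm=\lim_{t\to+0}t^{-1}\int_0^t\xi(\lambda\pm s)\,ds$ exist and $\abs{\xi_+-\xi_-}<1$. Then $\sigma_\ess(D(\lambda))=[-a,a]$, where
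$$
a=\frac{\sqrt{\sin\pi\xi_+\,\sin\pi\xi_-}}{\cos\frac\pi2(\xi_+-\xi_-)}.
$$
\end{corollary}

The proof is in Section~\ref{sec.5}. In particular, $a=\sin\pi\xi(\lambda)$ at every Lebesgue point of $\xi$, whether or not $F_0'(\lambda)$ and $F'(\lambda)$ exist.

Condition \eqref{F} is also easy to test here, since for $z=\lambda+i\eps$
$$
\norm{X(\eps)}=\frac{\Im\Phi(z)}{\abs{\Phi(z)}},
\qquad
X(\eps)^2=-\frac{\eps\Phi'(z)}{\Phi(z)}X(\eps).
$$
For example, let $H_0$ be the adjacency operator of $\Z^2$, let $g\neq0$ be supported at one site, and let $\lambda=0$. The spectral density of $g$ is even and equals $c\log(1/\abs x)+O(1)$ near zero, with $c>0$. So $F_0'(0)$ does not exist. However, $\Re\Phi(i\eps)=1$, $\Im\Phi(i\eps)\to\infty$ and $\eps\Phi'(i\eps)=O(1)$. Hence \eqref{F} holds, $\alpha(0)=1$, and $\sigma_\ess(D(0))=[-1,1]$.

\section{Proof of Theorem~\ref{th.tan}}\label{sec.3}

From now on $\lambda=0$, $D=D(0)$ and $\Sigma=\Sigma(0)$. We shall use the fact that, for a difference of two orthogonal projections, the parts of the spectrum and of the essential spectrum lying in $(-1,1)$ are symmetric about zero \cite{Halmos,ASS}.

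\subsection{Preliminaries}
Assume \eqref{N}. The norm of $E(\{0\})E_0(\abs x\geq\eps)$ does not decrease as $\eps\downarrow0$, and it is at most $\rho_1(\eps^2,\eps)\to0$. So it vanishes. By symmetry, $\Ker H=\Ker H_0$. Since $D=0$ on this subspace, we discard it in this section and define
$$
A_0=-\log\abs{H_0},\qquad A=-\log\abs H.
$$
Small energies correspond to large values of $A_0$, $A$.

For every $t$,
\begin{equation}
\text{$D\,\one_{(-\infty,t]}(A_0)$ is compact.}
\label{3.1}
\end{equation}
Indeed, let $\varphi$ be continuous, equal to $1$ on $[\eps,\infty)$ and to $0$ on $\R_-$. Then
$$
DE_0[\eps,\infty)=E(\R_-)\bigl(\varphi(H_0)-\varphi(H)\bigr)E_0[\eps,\infty),
$$
which is compact by \eqref{2.1}. The negative half-axis is treated in the same way.

For any tangent pair, approximation of indicator functions by continuous ones gives
\begin{equation}
\wh E_0(O)\leq[E_0(\eps_nO)],\qquad [E_0(\eps_nK)]\leq\wh E_0(K)
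\label{3.2}
\end{equation}
for open $O$ and closed $K$ in $\overline\R$. The same is true for $\wh E$.

\begin{lemma}\label{lm.loc}
Assume \eqref{N}. Then:
\begin{enumerate}[\rm (i)]
\item
$\wh E(\{0\})=\wh E_0(\{0\})$ and $\wh E(\{\infty\})=\wh E_0(\{\infty\})$ for every tangent pair;
\item
$\Sigma\subset\sigma_\ess(D)\cup\{0\}$;
\item
if $g\in C(\R)$ vanishes on $\Sigma$, then $\norm{g(D)\one_{[t,t+N]}(A_0)}\to0$ as $t\to+\infty$, for every $N>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{3.2}, for $r'<r$ we have
$$
\norm{\wh E(\abs x<r')\wh E_0(\abs x>r)}\leq\limsup_{\eps\to0}\rho_1(r'\eps,r\eps),
$$
where the set $\{\abs x>r\}$ includes $\infty$. The right hand side tends to zero with $r'/r$. Letting $r'\to0$, we get $\wh E(\{0\})\leq\wh E_0(\{0\})$. Letting $r\to\infty$, we get $\wh E_0(\{\infty\})\leq\wh E(\{\infty\})$. By symmetry, (i) follows.

2. Put $\wh\calH_0=\Ran\wh E_0(\R\setminus\{0\})=\Ran\wh E(\R\setminus\{0\})$. Clearly, $\wh D=0$ on $\wh\calH_0^\perp$. By \eqref{3.2}, $[E_0(\R_-)]$ acts as $I$ on $\Ran\wh E_0(\R_-)$ and as $0$ on $\Ran\wh E_0(\R_+)$, and similarly for $E$. So $\wh\calH_0$ reduces $[D]$, and $[D]=\wh D$ on $\wh\calH_0$. Consequently, for $g\in C(\R)$ and $f\in C_c(\R\setminus\{0\})$,
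\begin{equation}
\lim\nolimits_\calU\norm{g(D)f(H_0/\eps_n)}=\Bigl\lVert g(\wh D)\int f\,d\wh E_0\Bigr\rVert.
\label{3.3}
\end{equation}
The sequence $\eps_n$ is arbitrary, so (iii) follows.

3. If $s\notin\sigma_\ess(D)\cup\{0\}$, choose $g$ such that $g(s)=1$, $g(0)=0$ and $g(D)$ is compact. Since $f(H_0/\eps_n)\to0$ strongly, \eqref{3.3} gives $g(\wh D)=0$. Thus $s\notin\sigma(\wh D)$, which proves (ii).
\end{proof}

\subsection{Triangular matrices}
The norms of the corners of a triangular matrix do not control its norm; compare \cite{Arv}. For Toeplitz matrices the trace norm of the corner does, as is known in systems theory \cite{Glover}. We need a stronger statement of this kind for general matrices.

\begin{lemma}\label{lm.tri}
Let $b=(b_{jk})_{j,k\in\Z}$ have finitely many non-zero entries, all with $j>k$. Let $\omega_1\geq\omega_2\geq\dots\geq0$. Suppose that for all $n\in\Z$ and $l\geq1$, the $l$th singular value of the submatrix $\{j\geq n+2^{l-1},\ k\leq n\}$ is at most $\omega_l$. Then $\norm b\leq C\sum_l\omega_l$ with an absolute constant $C$.
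\end{lemma}

\begin{proof}
1. Let $x$, $y$ be unit vectors in $\ell^2(\Z)$. Put
$$
m_j=\sum_i\frac{\abs{x_i}^2+\abs{y_i}^2}{(1+\abs{i-j})^2}.
$$
Then $\abs{x_j}^2,\abs{y_j}^2\leq m_j$, $\sum_jm_j\leq5$, and
\begin{equation}
m_j\leq(1+\abs{j-n})^2m_n\quad\text{for all $j$, $n$.}
\label{3.4}
\end{equation}
Let $I_j$ be consecutive intervals of lengths $m_j$, and let $I$ be their union. Let $K$ be the operator in $L^2(\R)$ with the kernel $b_{jk}(m_jm_k)^{-1/2}$ on $I_j\times I_k$; it is unitarily equivalent to $b\oplus0$. Define $f=x_jm_j^{-1/2}$ and $g=y_jm_j^{-1/2}$ on $I_j$, and extend them by zero. Then $\abs f,\abs g\leq1$ and $(bx,y)=(Kf,g)$.

2. Let $d(r,\tau)$ be the norm of $\one_{r+[\tau,8\tau)}K\one_{r-[\tau,8\tau)}$. By scaling, the integral
$$
\int_\R dr\int_0^\infty\one_{[\tau,8\tau)}(s-r)\,\one_{[\tau,8\tau)}(r-t)\,\frac{d\tau}{\tau^2}
$$
has the same value $c\in(0,\infty)$ for all $s>t$. The kernel of $K$ is supported in $\{s>t\}\cap(I\times I)$. Therefore
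$$
c\,\abs{(Kf,g)}\leq7\int_Idr\int_0^\infty d(r,\tau)\frac{d\tau}\tau.
$$
It remains to bound the inner integral by $C\sum_l\omega_l$. Fix $r\in I_n$.

3. If $\tau\leq m_n/32$, then by \eqref{3.4} both intervals $r\pm[\tau,8\tau)$ lie in $I_{n-1}\cup I_n\cup I_{n+1}$. There the kernel is bounded by $4\omega_1/m_n$, so $d(r,\tau)\leq28\omega_1\tau/m_n$. For any $\tau$ we have $d(r,\tau)\leq2\omega_1$, because the submatrix $\{j\geq n,\ k\leq n\}$ is a sum of two matrices of norm at most $\omega_1$. Hence the integral over $\tau\leq m_n$ is at most $C\omega_1$.

4. Fix $\sigma\in[1,8)$, and for $l\geq1$ put
$$
\tau_l=8^{l-1}\sigma m_n,\qquad K_l=\one_{[r+\tau_l,\infty)}K\one_{(-\infty,r-\tau_l]}.
$$
By \eqref{3.4}, $m_n+\dots+m_{n+p-1}\leq p^3m_n$. Taking $p=2^{l-1}$, we see that $K_l$ only involves entries with $j\geq n+2^{l-1}$, $k\leq n$. So $s_l(K_l)\leq\omega_l$.

Write $\norm{\cdot}_{(l)}$ for the sum of the first $l$ singular values. The operator $K_l$ is a $2\times2$ block matrix. One of its diagonal blocks has the norm $d(r,\tau_l)$, and the other is $K_{l+1}$. Deleting the off-diagonal blocks does not increase $\norm\cdot_{(l+2)}$, and so
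$$
d(r,\tau_l)+\norm{K_{l+1}}_{(l+1)}\leq\norm{K_l}_{(l+2)}\leq\norm{K_l}_{(l)}+2\omega_l.
$$
Summing over $l$, we get $\sum_ld(r,\tau_l)\leq3\sum_l\omega_l$. Integration with respect to $d\sigma/\sigma$ bounds the integral over $\tau\geq m_n$.
\end{proof}

\subsection{Slowly varying cut-offs}

\begin{lemma}\label{lm.com}
Assume \eqref{N} and let $\delta>0$. There exist $N$ and $t_0$ such that
\begin{equation}
\norm{D\varphi(A_0)-\varphi(A_0)D}\leq2\delta
\label{3.5}
\end{equation}
for every $\varphi:\R\to[-1,1]$ that vanishes on $(-\infty,t_0]$, has Lipschitz constant at most $1/N$ and has total variation at most $2$. If \eqref{L} holds as well, the restriction on the variation can be omitted.
\end{lemma}

\begin{proof}
1. The operators $\varphi(A_0)$ and $\varphi(A)$ commute with $E_0(\R_-)$ and $E(\R_-)$ respectively. So it suffices to show that $\norm{\varphi(A)-\varphi(A_0)}\leq\delta$. Let $\eta>0$. By \eqref{N} there are $M\geq2$ and $t_1$ such that
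$$
\rho_1(\eps',\eps)\leq\eta\quad\text{for $\eps\leq e^{-t_1}$, $\eps'\leq e^{-M}\eps$.}
$$
Under \eqref{L} we also require $e^{-t_1}\leq\eps_0$. Take an integer $p\geq2$ and put $t_0=t_1+pM$.

2. Let $x$, $y$ be unit vectors. Consider the sum of the spectral measure of $x$ for $A_0$ and that of $y$ for $A$. Split the intervals $[t_1+iM,t_1+(i+1)M)$, $i\geq0$, into $p$ classes according to $i$ modulo $p$. One class carries mass at most $2/p$. Remove the intervals of this class from $\R$. What remains is a sequence of intervals $\Delta_0,\Delta_1,\dots$ separated by gaps of length $M$. The function $\varphi$ vanishes on the half-line $\Delta_0$ and oscillates by at most $pM/N$ on every other $\Delta_j$.

Let $c_j$ be a value of $\varphi$ on $\Delta_j$, and put $x_k=\one_{\Delta_k}(A_0)x$, $y_j=\one_{\Delta_j}(A)y$. If $j$, $k$ run over a sufficiently long finite range, then
\begin{equation}
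\Bigl\lvert\bigl((\varphi(A)-\varphi(A_0))x,y\bigr)-\sum_{j\neq k}(c_j-c_k)(x_k,y_j)\Bigr\rvert
\leq\frac5{\sqrt p}+\frac{2pM}N.
\label{3.6}
\end{equation}

3. For $j>k$ put $b_{jk}=(x_k,y_j)/(\norm{x_k}\norm{y_j})$, with $0/0=0$. For $d\geq1$, the submatrix $\{j\geq n+d,\ k\leq n\}$ is a compression of
$$
E(\abs x\leq e^{-dM}\eps)\,E_0(\abs x\geq\eps),\qquad\eps=e^{-\sup\Delta_n}\leq e^{-t_1}.
$$
In particular, its norm is at most $\eta$. If the variation of $\varphi$ is at most $2$, write $c_j-c_k=\sum_{k\leq n<j}(c_{n+1}-c_n)$. This shows that the part $j>k$ of the sum in \eqref{3.6} is bounded by $2\eta$.

Now assume \eqref{L} instead, and let $\omega_l$ be the $l$th term of that series. These terms do not increase with $l$. Since $M\geq2$, Lemma~\ref{lm.tri} applies with the sequence $\min\{\omega_l,\eta\}$. So the part $j>k$ is bounded by $2\norm b\leq2C\sum_l\min\{\omega_l,\eta\}$.

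Both bounds tend to zero with $\eta$. The part $j<k$ is estimated in the same way, with $E$ and $E_0$ interchanged. It remains to choose first $\eta$, then $p$, and then $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.tan}(i)}
The inclusion is Lemma~\ref{lm.loc}(ii). Suppose that $\Gamma$ is non-empty, open and closed in $\sigma_\ess(D)\cup\{0\}$, and disjoint from $\Sigma$. Outside $\sigma_\ess(D)$ the spectrum of $D$ is discrete. So there is a continuous $g$ that equals $1$ on $\Gamma$, vanishes on $\Sigma$, and takes only the values $0$, $1$ on $\sigma(D)$. Then $Q=g(D)$ is a projection of infinite rank.

Let $\chi_t$ be equal to $0$ on $(-\infty,t]$, equal to $1$ on $[t+N,\infty)$, and linear in between. For $t'\geq t$ put
$$
\varphi=\chi_t-\chi_{t'},\qquad Y(t')=Q\varphi(A_0)Q.
$$
We apply Lemma~\ref{lm.com}, approximating $g$ by polynomials, and then Lemma~\ref{lm.loc}(iii). This allows us to fix $N$, and then $t$, so that for all $t'\geq t$
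$$
\norm{Q\varphi(A_0)(I-Q)}\leq\tfrac14,\qquad\norm{Q\one_{[t',t'+N]}(A_0)}\leq\tfrac14.
$$
The function $\varphi-\varphi^2$ takes values in $[0,\frac14]$ and is supported in $[t,t+N]\cup[t',t'+N]$. Hence
$$
Y-Y^2=Q(\varphi-\varphi^2)(A_0)Q+Q\varphi(A_0)(I-Q)\varphi(A_0)Q
$$
has norm less than $\frac14$. Since $Y\geq0$, it follows that $\norm{Y(t')}\neq\frac12$. But $Y(t')$ is norm continuous and $Y(t)=0$. Thus $\norm{Y(t')}<\frac12$ for all $t'$, and letting $t'\to\infty$ we get
$$
\norm{Q\chi_t(A_0)Q}\leq\tfrac12.
$$
On the other hand, $Q-Q\chi_t(A_0)Q$ is compact, by \eqref{3.1} and because $g(0)=0$. So $Q$ has finite rank, which is a contradiction. \qed

\subsection{Proof of Theorem~\ref{th.tan}(ii)}
Suppose that $s\in\sigma_\ess(D)$ lies at a distance $d>0$ from $\Sigma$; in particular, $s\neq0$. Choose a continuous $g:\R\to[0,1]$ that vanishes on $\Sigma$ and equals $1$ on $[s-d/2,s+d/2]$. Apply Lemma~\ref{lm.com} with $\delta=d/20$.

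Let $\phi(t)=\cos(\pi t/2)$ for $\abs t\leq1$ and $\phi(t)=0$ otherwise. Put $\phi_j(t)=\phi(t/(4N)-j)$, so that $\sum_j\phi_j^2=1$. If $j_0$ is large, then \eqref{3.5} holds for
$$
\varphi=2^{-1/2}\sum_{j\geq j_0}\sigma_j\phi_j
$$
with any signs $\sigma_j=\pm1$. By \eqref{3.1}, a Weyl sequence for $s$ yields a unit vector $\psi\in\Ran\one_{[4Nj_0,\infty)}(A_0)$ with $\norm{(D-s)\psi}\leq\delta$. Then $\norm{(D-s)\varphi(A_0)\psi}\leq3\delta$. Put $\psi_j=\phi_j(A_0)\psi$. Averaging over independent random signs, we obtain
$$
\sum_{j\geq j_0}\norm{(D-s)\psi_j}^2\leq18\delta^2=18\delta^2\sum_{j\geq j_0}\norm{\psi_j}^2.
$$
So for some $j\geq j_0$ we have $\psi_j\neq0$ and $\norm{(D-s)\psi_j}\leq5\delta\norm{\psi_j}$. Then $\norm{(I-g(D))\psi_j}\leq\frac12\norm{\psi_j}$. For large $j_0$ this contradicts Lemma~\ref{lm.loc}(iii). \qed

\section{Proof of Theorem~\ref{th.main}}\label{sec.4}

\subsection{Tangent pairs under condition \eqref{F}}
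For a tangent pair, introduce the unitary operators
$$
U_0=\Bigl[\frac{H_0-i\eps_n}{H_0+i\eps_n}\Bigr],\qquad
U=\Bigl[\frac{H-i\eps_n}{H+i\eps_n}\Bigr],\qquad S=U_0^*U.
$$
Such quotients of Cayley transforms appear in \cite{P01} as a substitute for the scattering matrix off the real axis. Since $U^*-U_0^*=2i[X(\eps_n)]$, we have
$$
\wh\alpha:=\tfrac12\norm{S-I}=\lim\nolimits_\calU\norm{X(\eps_n)}.
$$
Let $\calN$ be the closure of $\Ran(S-I)$. The next lemma says that \eqref{F} holds precisely when each tangent pair is a Lax--Phillips system \cite{LP} with a constant scattering matrix.

\begin{lemma}\label{lm.wan}
Condition \eqref{F} holds if and only if, for every tangent pair, the subspaces $U_0^m\calN$, $m\in\Z$, are mutually orthogonal.
\end{lemma}

\begin{proof}
For $\abs\zeta<1$ put $r_0=(U_0-\zeta)^{-1}$, $r=(U-\zeta)^{-1}$, and let $K=U-U_0=U_0(S-I)$. Since $r-r_0=-rKr_0=-r_0Kr$, we have
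$$
(r-r_0)^2=r\,Kr_0^2K\,r,\qquad
Kr_0^2K=\sum_{m\geq1}m\zeta^{m-1}\,U_0(S-I)U_0^{-m}(S-I).
$$
If $\zeta=(t-1)/(t+1)$ with $t>0$, then a direct calculation gives
$$
r-r_0=\frac{i(t+1)^2}{2t}\,[X(t\eps_n)].
$$
So \eqref{F} means that, for every tangent pair, the above series vanishes on $(-1,1)$. Equivalently, $(S-I)U_0^{-m}(S-I)=0$ for all $m\geq1$. As $S$ is unitary, $\Ker(S-I)=\calN^\perp$, and the last relation says that $U_0^{-m}\calN\perp\calN$.
\end{proof}

\begin{lemma}\label{lm.mod}
Assume \eqref{F}. Then \eqref{N} holds, and $\sigma(\wh D)=[-\wh\alpha,\wh\alpha]$ for every tangent pair.
\end{lemma}

\begin{proof}
1. The subspace $\wh\calH_1=\bigoplus_mU_0^m\calN$ reduces $U_0$ and $U$, and $U=U_0$ on its orthogonal complement. Identify $\wh\calH_1$ with $L^2(\mathbb T)\otimes\calN$, so that $U_0$ is multiplication by $\zeta\in\mathbb T$. Let $\Pi$ be the projection in $L^2(\mathbb T)$ onto the span of $\zeta^m$, $m\geq1$, and put
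$$
W=(I-\Pi)\otimes I+\Pi\otimes S|_\calN.
$$
This operator is unitary. Testing on the vectors $\zeta^m\otimes v$, we find that $U=WU_0W^*$ on $\wh\calH_1$. In particular, neither $U_0$ nor $U$ has eigenvectors in $\wh\calH_1$. Hence $\wh E_0$ and $\wh E$ have the same atoms.

2. Suppose that \eqref{N} fails. Then there are $\eps_n\to0$ and $\kappa_n\to0$ such that $\rho_1(\kappa_n\eps_n,\eps_n/\kappa_n)\geq c>0$. By \eqref{3.2}, for the corresponding tangent pair one of the products $\wh E(\{0\})\wh E_0(\{\infty\})$, $\wh E_0(\{0\})\wh E(\{\infty\})$ is non-zero. This contradicts step 1.

3. On $\wh\calH_1^\perp$ we have $\wh D=0$, so we may assume that $\calN\neq\{0\}$. On $\wh\calH_1$ the projection $\wh E_0(\R_-)$ is multiplication by the indicator function $\chi$ of a half-circle, and
$$
\wh DW=W\chi-\chi W=(\Pi\chi-\chi\Pi)\otimes(S-I).
$$
Therefore $\wh D^2$ is unitarily equivalent to $\abs{\Pi\chi-\chi\Pi}^2\otimes\abs{S-I}^2$. After the Cayley transform, $\Pi\chi-\chi\Pi$ becomes the operator in $L^2(\R)$ with the kernel
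$$
\pm\frac1{2\pi i}\,\frac{\one_{\R_-}(x)-\one_{\R_-}(y)}{x-y}.
$$
Its modulus is the orthogonal sum of two copies of the operator in $L^2(\R_+)$ with the kernel $(2\pi(x+y))^{-1}$. This multiple of the Carleman operator has the spectrum $[0,\frac12]$. Thus $\sigma(\wh D^2)=[0,\wh\alpha^2]$, and the symmetry of the spectrum completes the proof.
\end{proof}

\subsection{End of the proof}
The largest value of $\wh\alpha$ over all tangent pairs is $\alpha(0)$. By Lemma~\ref{lm.mod}, \eqref{N} holds and $\Sigma=[-\alpha(0),\alpha(0)]$. This set is connected. By Theorem~\ref{th.tan}(i), $\sigma_\ess(D)\cup\{0\}$ is therefore a connected set containing $\Sigma$. Since $\sigma_\ess(D)$ is closed, non-empty and symmetric in $(-1,1)$, it has the form $[-a,a]$ with $a\geq\alpha(0)$. Under \eqref{L}, Theorem~\ref{th.tan}(ii) gives $a=\alpha(0)$. \qed

\section{Proofs of Theorems~\ref{th.fact} and \ref{th.thr}}\label{sec.5}

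\subsection{Estimates for $\rho_n$}
Assume \eqref{2.2}. For $y,y'>0$ put
$$
B_0(y)=\Im T_0(iy),\quad B(y)=\Im T(iy),\quad
\beta_n(y',y)=s_n\bigl(B(y')^{1/2}JB_0(y)^{1/2}\bigr).
$$
We have $B_0(y)=yGR_0(\pm iy)(GR_0(\pm iy))^*$, and likewise for $B(y)$. So, by \eqref{2.3} and the polar decomposition,
\begin{equation}
\norm{X(\eps)}=\beta_1(\eps,\eps).
\label{5.1}
\end{equation}

\begin{lemma}\label{lm.rho}
For $0<\eps'<\eps$ and $\kappa=\eps'/\eps$ one has
\begin{align}
\rho_n(\eps',\eps)&\leq2s_n(X(\eps))+\kappa,
\label{5.2}
\\
\rho_n(\eps',\eps)&\leq2\sqrt\kappa\,\max\{\beta_n(\eps',\eps),\beta_n(\eps,\eps')\}+\kappa.
\label{5.3}
\end{align}
\end{lemma}

\begin{proof}
Let $P'=E(\abs x\leq\eps')$, $P=E_0(\abs x\geq\eps)$, and
$$
Y=-\kappa(H-i\eps)R(i\eps')X(\eps)=\eps'(GR(-i\eps'))^*JGR_0(i\eps).
$$
The first expression gives $s_n(Y)\leq s_n(X(\eps))$, and the second gives $s_n(Y)=\sqrt\kappa\,\beta_n(\eps',\eps)$. Multiply $Y$ on the left by $(H-i\eps')P'/\eps'$ and on the right by $(H_0-i\eps)H_0^{-1}P$. Both factors have norm at most $\sqrt2$, and the result is $HP'PH_0^{-1}-P'P$. As $\norm{HP'PH_0^{-1}}\leq\kappa$, we get $s_n(P'P)\leq2s_n(Y)+\kappa$. The same argument applies with $H$ and $H_0$ interchanged.
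\end{proof}

By \eqref{5.3}, condition \eqref{L} holds whenever, for some $m\in\N$ and $\gamma<1/2$,
\begin{equation}
\beta_m(y',y)\leq Ce^{\gamma\abs{\log(y/y')}}\quad\text{for all small $y$, $y'$.}
\label{5.4}
\end{equation}
If \eqref{5.4} is true with $m=1$, then \eqref{N} holds as well.

\subsection{Proof of Theorem~\ref{th.fact}, except case (i)}
Case (ii) follows from \eqref{5.2} and Theorem~\ref{th.main}.

Next, use the representations
$$
B_0(\eps)=\int\frac{\eps\,dF_0(x)}{x^2+\eps^2},\qquad
\eps T_0'(i\eps)=\int\frac{\eps\,dF_0(x)}{(x-i\eps)^2},
$$
where $dF_0=G\,dE_0\,G^*$. The region outside a fixed neighbourhood of zero contributes $O(\eps)$ to both integrals. Integrating by parts near zero, we see that $B_0(\eps)$ is bounded if $F_0$ is Lipschitz at $0$. If $F_0'(0)$ exists in norm, the same calculation gives $B_0(\eps)\to\pi F_0'(0)$ and $\eps T_0'(i\eps)\to0$ in norm, because $\int_\R(x-i\eps)^{-2}dx=0$. All of this is also true for $F$, $B$, $T$.

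Thus, if both $F_0$ and $F$ are Lipschitz, \eqref{5.4} holds with $m=1$, $\gamma=0$, and we obtain \eqref{N} and \eqref{L}. Multiplying the two expressions in \eqref{2.3}, we get
$$
X(\eps)^2=\eps^2(GR(-i\eps))^*J\,T_0'(i\eps)\,JGR(i\eps),
$$
and so $\norm{X(\eps)^2}\leq\norm J^2\norm{B(\eps)}\,\norm{\eps T_0'(i\eps)}$. The same estimate holds with $H$ and $H_0$ interchanged. Hence \eqref{F} holds in case (iii), and Theorem~\ref{th.main} applies. The formula for $\alpha(0)$ follows from \eqref{5.1}. \qed

\subsection{Proof of Theorem~\ref{th.fact}, case (i)}
If $\alpha(0)=1$, there is nothing to add to Theorem~\ref{th.main}. We shall prove that $\alpha(0)<1$ implies \eqref{5.4}, and hence \eqref{L}.

1. Passing to $-H_0$, $-H$ if necessary, assume that the negative spectral subspace of $J$ is finite dimensional. Replace $G$ by $\abs J^{1/2}G$ and $J$ by $\sign J$, where $\sign0=1$. This does not change $H$, and now $J^2=I$. Put $\Phi(z)=J+T_0(z)$. By \eqref{2.4}, $\Phi^{-1}=J-JTJ$. So, at $z=iy$,
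$$
\wt B:=JBJ=-\Im\Phi^{-1}=\Phi^{-1}B_0(\Phi^*)^{-1},
$$
and $\beta_n(y',y)=s_n(B_0(y)^{1/2}\wt B(y')^{1/2})$. We also have
\begin{equation}
\norm{\wt B^{1/2}\Phi\wt B^{1/2}}\leq1.
\label{5.5}
\end{equation}
Indeed, if $u=\Phi\wt B^{1/2}v$, then
$$
\norm{\wt B^{1/2}u}^2=-\Im(\Phi^{-1}u,u)=-\Im(v,\wt B^{1/2}u)\leq\norm v\norm{\wt B^{1/2}u}.
$$

2. Choose $c>0$ such that $\theta=(1+c^2)^{-1/2}>\alpha(0)$. Suppose that $(\Re\Phi-cB_0)u=0$ at $z=iy$, with $u\neq0$. Then $\Phi u=(c+i)B_0u$ and $\Phi^*u=(c-i)B_0u$, whence $\wt BB_0u=\theta^2u$. By \eqref{5.1}, this implies $\norm{X(y)}\geq\theta$, which is impossible for $y\leq\eps_0$ if $\eps_0$ is small.

So $\Re\Phi(iy)-cB_0(y)$, $0<y\leq\eps_0$, is a norm continuous family of invertible compact perturbations of $J$. Its number of negative eigenvalues is therefore finite and constant. Denote this number by $m-1$.

3. Let $y,y'\leq\eps_0$ and $\beta_j=\beta_j(y',y)$; we may assume that $\beta_m>0$. Let $v_1,\dots,v_m$ be orthonormal right singular vectors of $B_0(y)^{1/2}\wt B(y')^{1/2}$ corresponding to $\beta_1,\dots,\beta_m$. Put $u_j=\wt B(y')^{1/2}v_j$, and consider the $m\times m$ matrix function
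$$
\phi(z)=\bigl((\Phi(z)u_k,u_j)\bigr)_{j,k=1}^m.
$$
Then $\Im\phi(iy)=\diag(\beta_j^2)$, and $\abs{\det\phi(iy')}\leq1$ by \eqref{5.5}. The kernel of $B_0(t)$ does not depend on $t$, so $b=\Im\phi(it)$ is positive definite for all $t>0$.

Since $T_0'(z)=GR_0(z)(GR_0(\bar z))^*$, we have $t\phi'(it)=b^{1/2}Zb^{1/2}$ with $\norm Z\leq1$. Let $c_1,\dots,c_m$ be the eigenvalues of $b^{-1/2}\Re\phi(it)\,b^{-1/2}$. By step 2, for $t\leq\eps_0$ at least one of them is $\geq c$. Consequently,
$$
\Bigl\lvert t\frac d{dt}\log\det\phi(it)\Bigr\rvert
=\abs{\Tr(b^{1/2}\phi^{-1}b^{1/2}Z)}
\leq\sum_{j=1}^m\frac1{\abs{c_j+i}}\leq m-1+\theta.
$$
Also, $\abs{\det\phi}=\det b\cdot\prod_j\abs{c_j+i}\geq\det b$. Integrating between $y'$ and $y$, we obtain
$$
\beta_m^{2m}\leq\det\Im\phi(iy)\leq\abs{\det\phi(iy)}\leq e^{(m-1+\theta)\abs{\log(y/y')}}.
$$
This is \eqref{5.4} with $\gamma=(m-1+\theta)/(2m)<1/2$. \qed

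\subsection{Proof of Theorem~\ref{th.thr}}
1. By Potter's bound \cite[Theorem~1.5.6]{BGT}, for each $\delta>0$ we have $\ell(t)/\ell(t')\leq2e^{\delta\abs{\log(t/t')}}$ if $t$, $t'$ are small. For a small fixed $t_0$ and $y\leq t_0$,
$$
B_0(y)\leq C\sum_{j\geq0,\ 2^jy\leq t_0}4^{-j}y^{-1}\bigl(F_0(2^jy)-F_0(-2^jy)\bigr)+CyB_0(1).
$$
Since $2\norm\Lambda<1$, the hypothesis gives $\norm{y^{-\Lambda}B_0(y)y^{-\Lambda}}\leq C\ell(y)$. In the same way, $\norm{y^\Lambda JB(y)Jy^\Lambda}\leq C/\ell(y)$. Therefore
$$
\beta_1(y',y)\leq C\bigl(\ell(y)/\ell(y')\bigr)^{1/2}\norm{(y/y')^\Lambda}.
$$
So \eqref{5.4} holds with $m=1$, and Theorem~\ref{th.tan}(ii) applies. It remains to show that $\sigma(\wh D^2)=[0,a^2]$ for every tangent pair. By Lemma~\ref{lm.loc}(i),
$$
\wh D^2=\abs{\wh E(\R_-)\wh E_0(\R_+)}^2\oplus\abs{\wh E(\R_+)\wh E_0(\R_-)}^2\oplus0.
$$
We consider the first term; the second one is similar.

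2. Put $G_0=(\eps\ell(\eps))^{-1/2}\eps^{-\Lambda}G$ and $G_1=(\ell(\eps)/\eps)^{1/2}\eps^\Lambda JG$. For every $s>0$, as $\eps\to0$ we have, in norm,
\begin{align*}
G_0E_0[0,s\eps)G_0^*&\to s\,s^\Lambda Q_0^+s^\Lambda=\int_0^sx^\Lambda M_0^+x^\Lambda dx,
\\
G_1E[-s\eps,0)G_1^*&\to s\,s^{-\Lambda}Q^-s^{-\Lambda}=\int_0^sx^{-\Lambda}M^-x^{-\Lambda}dx.
\end{align*}
The limits increase with $s$, so $M_0^+\geq0$ and $M^-\geq0$.

Take $\eps=\eps_n$. For real $f\in C_c(\R_+)$ define operators from the ultrapower $\wh\calK$ to $\wh\calH$ by
$$
z_0(f)=[(G_0f(H_0/\eps))^*],\qquad z_1(f)=[(G_1f(-H/\eps))^*].
$$
The above limits give $z_0(f_2)^*z_0(f_1)=\int f_1f_2\,x^\Lambda M_0^+x^\Lambda dx$, and a similar formula for $z_1$. Hence there are partial isometries $\Omega_0,\Omega_1:L^2(\R_+;\wh\calK)\to\wh\calH$ such that
$$
z_0(f)u=\Omega_0\bigl(f(x)(M_0^+)^{1/2}x^\Lambda u\bigr),\qquad
z_1(f)u=\Omega_1\bigl(f(x)(M^-)^{1/2}x^{-\Lambda}u\bigr).
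$$
Their initial spaces consist of the functions with values in the closed ranges of $(M_0^+)^{1/2}$ and $(M^-)^{1/2}$ respectively.

3. Let $f,g\in C_c(\R_+)$ be real, and write $f_\tau(x)=e^{-\tau x}f(x)$. Differentiating $g_\tau(-H/\eps)f_\tau(H_0/\eps)$ in $\tau$, as in \cite[Lemma~3.7]{P10}, we get
$$
g(-H/\eps)f(H_0/\eps)=-\int_0^\infty\bigl(G_1g_\tau(-H/\eps)\bigr)^*G_0f_\tau(H_0/\eps)\,d\tau.
$$
The integrand is Lipschitz and exponentially decaying in $\tau$, uniformly in $\eps$. So the identity passes to the ultrapower. Letting $f,g\uparrow1$, we obtain
$$
\wh E(\R_-)\wh E_0(\R_+)=-\Omega_1\,\mathcal C\,\Omega_0^*,
$$
where $\mathcal C$ is the integral operator with the kernel
$$
\mathcal C(x',x)=(M^-)^{1/2}\frac{(x/x')^\Lambda}{x+x'}(M_0^+)^{1/2}.
$$
The Mellin transform turns $\mathcal C$ into multiplication by
$$
h(k)=(M^-)^{1/2}\frac\pi{\cos\pi(\Lambda+ik)}(M_0^+)^{1/2},\qquad k\in\R.
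$$
This function is norm continuous and tends to zero at infinity. The spectrum of $\mathcal C^*\mathcal C$ contains all the numbers $\norm{h(k)}^2$, and so it equals $[0,\sup_k\norm{h(k)}^2]$. The non-zero spectra of $\mathcal C^*\mathcal C$ and $\abs{\wh E(\R_-)\wh E_0(\R_+)}^2$ coincide, and \eqref{2.5} follows. \qed

\subsection{Proof of Corollary~\ref{cr}}
Take $\calK=\C$, $G=(\cdot,g)$, $J=1$, and put $\gamma=\xi_--\xi_+$. As $\eps\to0$, the functions $\xi(\eps t)$ converge weakly-$*$ in $L^\infty$ to the step function with the values $\xi_\pm$ on $\R_\pm$. Since $\arg\Phi$ is the Poisson integral of $\pi\xi$, it follows that
$$
\Phi(\eps z)/\abs{\Phi(i\eps)}\to e^{i\pi\xi_+}z^\gamma,\qquad\Im z>0.
$$
In particular, $\abs{\Phi(i\eps)}=\eps^\gamma\ell(\eps)$ with a slowly varying $\ell$. The functions $\Phi$ and $-1/\Phi$ have the representing measures $dF_0$ and $dF$, and convergence of Herglotz functions implies vague convergence of their measures. As $\abs\gamma<1$, the limit measures are absolutely continuous. Their densities on $\R_\pm$ are $\pi^{-1}\sin(\pi\xi_\pm)\abs x^{\gamma}$ and $\pi^{-1}\sin(\pi\xi_\pm)\abs x^{-\gamma}$. So Theorem~\ref{th.thr} applies with $\Lambda=\gamma/2$ and $M_0^\pm=M^\pm=\pi^{-1}\sin\pi\xi_\pm$. The supremum in \eqref{2.5} is attained at $k=0$. \qed

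\section{Proof of Theorem~\ref{th.sharp}}\label{sec.6}

We write $\sigma_x=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$ and $\sigma_z=\bigl(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr)$.

\subsection{Proof of (i)}
1. Choose $\kappa\in(0,1]$ such that $2\kappa/(1+\kappa^2)=a$, and fix $m\in\N$. Since $\sum_l\min\{\omega_{4l},1/m\}=\infty$, there are numbers $c_1\geq\dots\geq c_N\geq0$ with
$$
12c_l\leq\min\{\omega_{4l},1/m\},\qquad\sum_lc_l=\kappa.
$$
In $\C^{2^N}$, let $\mathbb E_l$ be the operator of averaging over the dyadic blocks of length $2^l$, and put $K=\sum_lc_l\mathbb E_l$. Then $K\geq0$ and $\norm K=\kappa$. For every standard basis vector $e_j$,
$$
\norm{Ke_j}\leq\sum_lc_l2^{-l/2}\leq3c_1.
$$

Let $P_n$ be the projection onto the first $n$ coordinates, and let $I_l$ be the dyadic block of length $2^l$ that contains $n$. Then
$$
(I-P_n)KP_n=\sum_lc_l(\cdot,p_l)q_l,\qquad
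p_l=2^{-l/2}P_n\one_{I_l},\quad q_l=2^{-l/2}(I-P_n)\one_{I_l}.
$$
The Gram matrices of $(p_l)$ and of $(q_l)$ have entries bounded by $2^{-\abs{l-l'}/2}$, so their norms are less than $6$. Hence $s_l((I-P_n)KP_n)\leq6c_l$, where $c_l=0$ for $l>N$.

2. In $\C^{2^N}\otimes\C^2$ define
\begin{gather*}
W=(I+iK\otimes\sigma_x)(I-iK\otimes\sigma_x)^{-1},\\
H_0^{(m)}=\delta_m\diag(2^{-j})\otimes\sigma_z,\qquad H^{(m)}=WH_0^{(m)}W^*.
\end{gather*}
Choose $\delta_m>0$ so that $\delta_m\leq2^{-m}$ and $\norm{H_0^{(m+1)}}<\min\sigma(\abs{H_0^{(m)}})$. Let $H_0$, $H$ be the orthogonal sums of these blocks over $m$. They are trace class operators.

For any $Y$ in the $m$th block,
\begin{equation}
WY-YW=2i(I-iK\otimes\sigma_x)^{-1}\bigl((K\otimes\sigma_x)Y-Y(K\otimes\sigma_x)\bigr)(I-iK\otimes\sigma_x)^{-1}.
\label{6.1}
\end{equation}
For $Y=P_n\otimes I$, step 1 gives
\begin{equation}
s_j(WY-YW)\leq12c_{\lceil j/4\rceil}\leq\min\{\omega_j,1/m\}.
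\label{6.2}
\end{equation}
The spectral projections $E_0(\abs x\geq\eps)$ have this form in every block, and they equal $0$ or $I$ in all blocks but one. Therefore $\rho_j(\eps',\eps)\leq\omega_j$ for all $\eps'<\eps$.

3. In the $m$th block, $X(\eps)=(WY-YW)W^*$ with $Y=f(H_0^{(m)}/\eps)$ and
$$
f(x)=\frac{i}{1+x^2}+\frac x{1+x^2}.
$$
The first term of $f$ is monotone in $\abs x$. By \eqref{6.2}, its contribution has norm at most $1/m$. The second term gives a linear combination of the operators $(\cdot,e_j)e_j\otimes\sigma_z$, in which the moduli of the coefficients have a sum bounded by an absolute constant. By \eqref{6.1} and the bound on $\norm{Ke_j}$, its contribution is $O(1/m)$, uniformly in $\eps$. In each fixed block $X(\eps)\to0$, and so $\norm{X(\eps)}\to0$.

4. Since $(I\otimes\sigma_z)W^*=W(I\otimes\sigma_z)$, in each block we have
$$
D=-\tfrac12(W^2-I)(I\otimes\sigma_z),\qquad\abs D=2K(I+K^2)^{-1}\otimes I.
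$$
So every block of $D$ has the norm $a$, and the essential norm of $D$ is $a$. By Theorem~\ref{th.main}, $\sigma_\ess(D)=[-a,a]$. \qed

\subsection{Proof of (ii) and (iii)}
For (ii), take a sequence $t_n\in[0,1]$ whose set of limit points is $\Gamma\cap[0,1]$. Let $W_n$ be the rotation of $\C^2$ by the angle $\arcsin t_n$, and put
$$
H_0=\bigoplus_n2^{-n}\sigma_z,\qquad H=\bigoplus_n2^{-n}W_n\sigma_zW_n^*.
$$
The $n$th block of $D$ has the eigenvalues $\pm t_n$, so $\sigma_\ess(D)=\Gamma$. The $n$th block of $\abs V$ has norm at most $2^{1-n}$. Hence $F_0$ and $F$ are Lipschitz at $0$.

For (iii), let $\eps_n=e^{-4^n}$, $H_0=\diag(-\eps_n)$ and $H=\diag(-\eps_n^2)$. Then $D=0$. The intervals $[\eps_n^2,\eps_n]$ are disjoint, so $\rho_2\equiv0$ and \eqref{L} holds. For the tangent pair defined by $\eps_n$, the sequence of standard basis vectors belongs to $\Ran\wh E_0(\{-1\})\cap\Ran\wh E(\{0\})$. It is an eigenvector of $\wh D$ with the eigenvalue $-1$. \qed

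\begin{thebibliography}{99}

\bibitem{Arv}
{\sc W.~Arveson,}
\emph{Interpolation problems in nest algebras,}
J. Funct. Anal. \textbf{20} (1975), 208--233.

\bibitem{ASS}
{\sc J.~Avron, R.~Seiler, B.~Simon,}
\emph{The index of a pair of projections,}
J. Funct. Anal. \textbf{120} (1994), 220--237.

\bibitem{BGT}
{\sc N.~H.~Bingham, C.~M.~Goldie, J.~L.~Teugels,}
\emph{Regular variation,}
Cambridge University Press, 1987.

\bibitem{FP}
{\sc R.~L.~Frank, A.~Pushnitski,}
\emph{Kato smoothness and functions of perturbed self-adjoint operators,}
Adv. Math. \textbf{351} (2019), 343--387.

\bibitem{Glover}
{\sc K.~Glover,}
\emph{All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds,}
Internat. J. Control \textbf{39} (1984), 1115--1193.

\bibitem{Halmos}
{\sc P.~R.~Halmos,}
\emph{Two subspaces,}
Trans. Amer. Math. Soc. \textbf{144} (1969), 381--389.

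\bibitem{KM}
{\sc V.~Kostrykin, K.~A.~Makarov,}
\emph{On Krein's example,}
Proc. Amer. Math. Soc. \textbf{136} (2008), 2067--2071.

\bibitem{Krein}
{\sc M.~G.~Krein,}
\emph{On the trace formula in perturbation theory} (in Russian),
Mat. Sb. \textbf{33 (75)} (1953), 597--626.

\bibitem{LS}
{\sc Y.~Last, B.~Simon,}
\emph{The essential spectrum of Schr\"odinger, Jacobi, and CMV operators,}
J. Anal. Math. \textbf{98} (2006), 183--220.

\bibitem{LP}
{\sc P.~D.~Lax, R.~S.~Phillips,}
\emph{Scattering theory,}
Academic Press, New York, 1967.

\bibitem{P01}
{\sc A.~Pushnitski,}
\emph{The spectral shift function and the invariance principle,}
J. Funct. Anal. \textbf{183} (2001), 269--320.

\bibitem{P08}
{\sc A.~Pushnitski,}
\emph{The scattering matrix and the differences of spectral projections,}
Bull. London Math. Soc. \textbf{40} (2008), 227--238.

\bibitem{P10}
{\sc A.~Pushnitski,}
\emph{Spectral theory of discontinuous functions of self-adjoint operators: essential spectrum,}
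Integral Equations Operator Theory \textbf{68} (2010), 75--99. Numbering as in arXiv:0907.3370.

\bibitem{P11}
{\sc A.~Pushnitski,}
\emph{Scattering matrix and functions of self-adjoint operators,}
J. Spectr. Theory \textbf{1} (2011), 221--236.

\bibitem{P15}
{\sc A.~Pushnitski,}
\emph{The spectral density of a difference of spectral projections,}
Comm. Math. Phys. \textbf{338} (2015); arXiv:1409.1728.

\bibitem{PY10}
{\sc A.~Pushnitski, D.~Yafaev,}
\emph{Spectral theory of discontinuous functions of self-adjoint operators and scattering theory,}
J. Funct. Anal. \textbf{259} (2010); arXiv:0907.1518.

\bibitem{PY14}
{\sc A.~Pushnitski, D.~Yafaev,}
\emph{Spectral theory of piecewise continuous functions of self-adjoint operators,}
Proc. London Math. Soc. \textbf{108} (2014); arXiv:1209.3582.

\bibitem{RRS}
{\sc V.~Rabinovich, S.~Roch, B.~Silbermann,}
\emph{Limit operators and their applications in operator theory,}
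Birkh\"auser, Basel, 2004.

\bibitem{U}
{\sc C.~Uebersohn,}
\emph{On the difference of spectral projections,}
arXiv:1406.6516.

\bibitem{Y}
{\sc D.~R.~Yafaev,}
\emph{Mathematical scattering theory. General theory,}
American Mathematical Society, Providence, RI, 1992.

\end{thebibliography}
\end{document}
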